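\documentclass[a4paper,english]{lipics-v2021}

\title{Finding Maximum Distance Cliques and Clubs in a Unit Disk Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
A $d$-clique of a graph is a set of vertices that are pairwise at most $d$ hops apart. It is a $d$-club if the connecting paths can be chosen inside the set. For $d=1$ both notions give the usual cliques, and a maximum clique in a unit disk graph has been known to be computable in polynomial time since 1990. For $d\ge 2$, the complexity of both problems on unit disk graphs has remained open, and the known algorithms are constant-factor approximations. We prove the following.
\begin{enumerate}[-]
\item Given $n$ unit disks, a maximum $2$-clique of their intersection graph can be found in $O(n^{4.5})$ time. This settles a question of [Pattillo et al.\ '14], who gave a $1/2$-approximation.
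\item For every fixed $d\ge 3$, finding a maximum $d$-club in a unit disk graph is NP-hard, even when the disks are given. Thus the maximum diameter-bounded subgraph problem studied in [Abu-Affash et al.\ '18] is NP-hard on unit disk graphs.
\item The maximum $d$-clique problem on unit disk graphs has a randomized EPTAS and a deterministic PTAS, even when $d$ is part of the input and the disks are not given. This improves a recent $5/66$-approximation.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{unit disk graph} $G$ has a point of the plane for each vertex, and two vertices are adjacent when their points are at distance at most one. Equivalently, it is the intersection graph of congruent disks centered at these points. A set $S$ of vertices is a \emph{$d$-clique} if every two of its vertices are joined by a path of at most $d$ edges in $G$. It is a \emph{$d$-club} if the induced subgraph $G[S]$ has diameter at most $d$. We study the problems of finding a largest $d$-clique and a largest $d$-club. The second is also called the \emph{maximum diameter-bounded subgraph} problem. In a wireless network, they ask for a largest group of stations that can communicate within $d$ hops, with or without outside relays.

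Both problems are NP-hard on general graphs for every fixed $d$~\cite{BBT05}. On unit disk graphs, the case $d=1$ is well understood. Clark et al.~\cite{CCJ90} showed that the farthest pair of a clique confines the clique to a lens whose points induce the complement of a bipartite graph, and obtained an $O(n^{4.5})$-time algorithm. Espenant, Keil and Mondal~\cite{EKM23} reached $O(n^{2.5}\log n)$ time by divide and conquer. Their lens is determined by the first member of the clique in a sweep order. Keil and Mondal~\cite{KM25} later used the leftmost and rightmost disk of each radius to handle any fixed number of radii. Bonamy et al.~\cite{BBB21} gave approximation schemes for cliques in disk graphs and unit ball graphs.

Much less is known for $d\ge 2$. Pattillo, Wang and Butenko~\cite{PWB14} gave a $1/2$-approximation for the maximum $2$-clique problem on unit disk graphs and left its complexity open. Abu-Affash et al.~\cite{ACM21} approximated the maximum $d$-club within a constant factor that is independent of $d$, leaving open whether this problem is NP-hard. A recent preprint~\cite{dclique26} gives a $5/66$-approximation for the maximum $d$-clique with $d$ in the input. We are not aware of an exact polynomial-time algorithm, an approximation scheme or a hardness result for either problem, for any $d\ge 2$.

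The lens arguments do not apply directly. Whether two points are two hops apart is not determined by their Euclidean distance, because it depends on whether some input point lies near both of them. Clubs are more delicate still, since a subset of a $d$-club need not be a $d$-club.

\subsection*{Our Contribution}

We carry the lens approach, used by Espenant et al.~\cite{EKM23}, from cliques to $2$-cliques, and we add a hardness result and an approximation scheme.

\textbf{Maximum $2$-clique:} We give an exact $O(n^{4.5})$-time algorithm. As in~\cite{EKM23}, we guess the first member of the solution in a sweep order, and thereby confine the solution to a set on which bipartite matching succeeds. As in~\cite{KM25}, we sweep both from the left and from the right. The new step is to order the \emph{neighborhoods} of the points lexicographically, instead of ordering the points. We prove that in the resulting set, the pairs that are more than two hops apart form a partial order.

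\textbf{Maximum $d$-club:} We prove NP-hardness for every fixed $d\ge 3$. The reduction of~\cite{EKM23} labels a graph so that a geometric object only has to single out consecutive members from a family of nearly coincident disks, as constructed in~\cite{BGM20}. Our reduction is similar in this respect but uses a different labeling, which makes the two ends of every edge consecutive. This requires many labels per vertex. We keep them consistent by shortest paths that spiral through a ring of $2d$ cliques.

\textbf{Maximum $d$-clique:} We show that the framework of Bonamy et al.~\cite{BBB21} applies to all powers of unit disk graphs, with constants that do not depend on $d$. This gives a $(1-\varepsilon)$-approximation for every $\varepsilon>0$.

\section{Preliminaries}

We identify a vertex with its point, and write $P$ for the set of points. Several vertices may share a point. The coordinates of a point $a$ are $x(a)$ and $y(a)$. We write $|ab|$ for the Euclidean distance and $\dist(a,b)$ for the number of edges on a shortest path. A \emph{unit disk} is a closed disk of radius one, and $D_a$ is the unit disk centered at $a$. Thus $N(a)=P\cap D_a$ is the closed neighborhood of $a$. The graph $G^d$ joins two vertices when $\dist(a,b)\le d$, so its cliques are the $d$-cliques of $G$.

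We use two classical facts. First, a largest antichain of a partial order on $n$ elements can be found by bipartite matching in $O(n^{2.5})$ time~\cite{Ful56,HK73}. Second, if a graph can be drawn with polygonal curves so that any two edges without a common end are disjoint, then it is planar. This follows from the Hanani--Tutte theorem~\cite{Tut70}, because a small perturbation puts the drawing in general position and keeps disjoint curves disjoint.

\section{Maximum $2$-Clique}\label{sec:two}

In this section the points are given as input. We rotate the plane so that distinct points have distinct $x$-coordinates. Two vertices $u,v$ are \emph{close} if $N(u)\cap N(v)\ne\emptyset$, that is, if $\dist(u,v)\le 2$. Otherwise they are in \emph{conflict}. Let $Q_u$ be the convex hull of $N(u)$.

\begin{remark}\label{rem:sep}
If $u$ and $v$ are in conflict, then their perpendicular bisector strictly separates $Q_u$ from $Q_v$. Indeed, every $a\in N(u)$ satisfies $|au|\le 1<|av|$, and symmetrically for $N(v)$.
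\end{remark}

\subsection{Idea of Our Algorithm}

Write $u\le_R v$ if $N(u)=N(v)$, or if the rightmost point of the symmetric difference of $N(u)$ and $N(v)$ belongs to $N(v)$. This is a lexicographic comparison, so it is transitive and any two vertices are comparable. Define $\le_L$ in the same way, using the leftmost point. For two close vertices $p$ and $q$, possibly equal, define the \emph{discrete lens}
\[
\Lambda(p,q)=\{u:\ u \text{ is close to } p \text{ and to } q,\quad p\le_L u,\quad q\le_R u\}.
\]

\begin{remark}\label{rem:cover}
Every nonempty $2$-clique $K$ lies in a discrete lens. It suffices to let $p$ be a first member of $K$ in the order $\le_L$, and $q$ a first member in the order $\le_R$.
\end{remark}

We will show that the conflicts in a discrete lens, directed from the higher point to the lower one, form a partial order. The $2$-cliques in the lens are then exactly the antichains. We first prove the geometric fact behind this.

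\subsection{Unit Disks Around a Triangle}

\begin{lemma}\label{lem:tri}
Let $z$ be an interior point of a triangle $T$. Suppose that each side of $T$ lies in a unit disk that does not contain $z$. Then every unit disk that contains $z$ contains a corner of $T$.
\end{lemma}

\begin{proof}
For $0<\ell\le 2$, let $\theta(\ell)=\pi-\arcsin(\ell/2)$, which decreases with $\ell$. A chord of length $\ell$ in a unit circle is seen at angle $\theta(\ell)$ from the minor arc, and at angle $\pi-\theta(\ell)\le\theta(\ell)$ from the major arc. Hence a point outside the disk sees the chord at an angle smaller than $\theta(\ell)$. A point of the minor cap sees it at an angle of at least $\theta(\ell)$.

Let $st$ be a side of $T$. Extend it to a chord $s't'$ of a unit disk that avoids $z$. Then
\begin{equation}\label{eq:angle}
\angle szt\le\angle s'zt'<\theta(|s't'|)\le\theta(|st|).
\end{equation}
Suppose for a contradiction that a unit disk $D_v$ contains $z$ but no corner of $T$.

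\smallskip\noindent\textbf{Case 1 ($v\in T$):} Let $\psi=\angle svt$ for a side $st$. Since $|vs|,|vt|>1$, we have
\[
|st|^2=(|vs|-|vt|)^2+4|vs||vt|\sin^2(\psi/2)\ge 4\sin^2(\psi/2).
\]
So $\theta(|st|)\le\pi-\psi/2$. The three angles at $v$ sum to $2\pi$. By~\eqref{eq:angle}, the three angles at $z$ sum to less than $3\pi-\pi=2\pi$, which is impossible.

\smallskip\noindent\textbf{Case 2 ($v\notin T$):} The segment $zv$ leaves $T$ through a side $st$, and the line through $st$ strictly separates $z$ from $v$. The disk $D_v$ meets $st$ but contains neither $s$ nor $t$. So its chord $s''t''$ on this line lies inside $st$, and $z$ lies in the minor cap of this chord. Therefore
\[
\angle szt\ge\angle s''zt''\ge\theta(|s''t''|)\ge\theta(|st|),
\]
which contradicts~\eqref{eq:angle}.
\end{proof}

\subsection{Computing a Maximum $2$-Clique in a Discrete Lens}

\begin{lemma}\label{lem:order}
Two vertices of $\Lambda(p,q)$ that are in conflict have different $y$-coordinates. Write $u\succ v$ if $u$ and $v$ are in conflict and $y(u)>y(v)$. Then $\succ$ is transitive on $\Lambda(p,q)$.
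\end{lemma}

\begin{proof}
Let $\alpha$ be the smallest $x$-coordinate in $N(p)$, and let $\beta$ be the largest in $N(q)$. Since $p$ and $q$ are close, $\alpha\le\beta$. Let $u\in\Lambda(p,q)$. From $p\le_L u$ and $q\le_R u$, the set $N(u)$ has a point with $x\le\alpha$ and a point with $x\ge\beta$. Hence $Q_u$ meets every vertical line of the slab $\alpha\le x\le\beta$.

If $u,v\in\Lambda(p,q)$ are in conflict, then by Remark~\ref{rem:sep} their bisector cannot be vertical. So $y(u)\ne y(v)$. Moreover, if $u\succ v$, then $Q_u$ lies strictly above $Q_v$ on every vertical line of the slab.

Now let $u\succ v\succ w$, and suppose for a contradiction that there is a point $m\in N(u)\cap N(w)$. Inside the slab, $Q_u$ lies strictly above $Q_w$, so $m$ is outside the slab. A reflection in a vertical line exchanges the roles of $p$ and $q$, so we may assume that $x(m)>\beta$.

Choose $a\in N(u)\cap N(q)$ and $b\in N(w)\cap N(q)$. Then $x(a),x(b)\le\beta$. Since $v$ is in conflict with $u$ and $w$, none of $a,b,m$ lies in $D_v$. In particular, $a,b\in N(q)\setminus N(v)$. As $q\le_R v$, there is a point
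\[
z\in N(v)\setminus N(q)\qquad\text{with}\qquad x(z)>\max\{x(a),x(b)\}.
\]

We claim that $z$ is an interior point of the triangle $T=abm$. Let $o$ be a point of $Q_v$ on the line $x=\beta$. The side $am\subseteq Q_u$ meets this line above $o$, and the side $bm\subseteq Q_w$ meets it below $o$. So $T$ is nondegenerate and contains $o$. The segment $oz$ lies in $Q_v$, and hence avoids $am$ and $bm$. All its points have $x$-coordinate at least $\max\{x(a),x(b)\}$. Since $x(a)\ne x(b)$, the only such point on $ab$ is $a$ or $b$, so $oz$ avoids $ab$ too. Thus $oz$ does not meet the boundary of $T$, and the claim follows.

The sides $am$, $bm$ and $ab$ lie in $D_u$, $D_w$ and $D_q$, respectively. The first two disks avoid $z$ because $z\in N(v)$, and the third avoids $z$ by the choice of $z$. But $D_v$ contains $z$ and no corner of $T$. This contradicts Lemma~\ref{lem:tri}.
\end{proof}

We can now state the algorithm. Compute all neighborhoods, all close pairs, and the relations $\le_L$ and $\le_R$ in $O(n^3)$ time. For each of the $O(n^2)$ close pairs $(p,q)$, compute a largest antichain of $(\Lambda(p,q),\succ)$, and return the largest one found. By Lemma~\ref{lem:order}, the antichains are exactly the $2$-cliques in the lens. By Remark~\ref{rem:cover}, some lens contains a maximum $2$-clique.

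\begin{theorem}
A maximum $2$-clique of an $n$-vertex unit disk graph can be computed from its geometric representation in $O(n^{4.5})$ time.
\end{theorem}

\section{Maximum $d$-Club}\label{sec:club}

Fix $d\ge 3$. We reduce from the NP-complete problem of deciding whether a planar graph $H$ has a vertex cover of size at most $k$~\cite{GJS76}. We may assume that $H$ has no isolated vertex and that $k\le|V(H)|$. We first label $H$, then build a graph from the labels, and finally represent this graph with points in the plane.

\subsection{Labeling a Planar Graph}

The \emph{labels} are the odd integers between $0$ and an even integer $M$. Each label is \emph{owned} by one vertex of $H$.

\begin{lemma}\label{lem:label}
In polynomial time one can compute $M$, the owners, two sets $I$ and $F$ of labels, a map $\varphi$ from $I$ to the labels, and for each vertex $h$ a label $t(h)\in I$ owned by $h$, with the following properties.
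\begin{enumerate}[(a)]
\item The map $\varphi$ is strictly increasing, preserves owners, and satisfies $\varphi(i)\le i-2$.
\item The pairs formed by the owners of $i$ and $i+2$, for $i\in F$, are exactly the edges of $H$.
\item Let $i\in F$, let $i'\in\{i,i+2\}$, and let $h$ own $i'$. Then applying $\varphi$ zero or more times takes $i'$ to $t(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute a visibility representation of $H$~\cite{RT86,TT86}. In it, the vertices are disjoint horizontal segments. Each edge is a vertical segment that joins the segments of its ends and meets no other vertex segment.

Process the $r$ edges from left to right, breaking ties arbitrarily. For each edge, list from bottom to top the vertices that meet the vertical line through it, and write this list down twice. This gives lists $\sigma_1,\dots,\sigma_{2r}$. The lists that contain a given vertex are consecutive, and the last of them has an even index. Two vertices appear in the same order in all lists that contain both.

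Number the entries of the concatenation $\sigma_{2r},\sigma_{2r-1},\dots,\sigma_1$ by $1,3,\dots,M-1$. Put an entry of $\sigma_j$ in $I$ if its vertex also occurs in $\sigma_{j+1}$, and let $\varphi$ map it to that occurrence. This gives (a). The ends of the $j$th edge are consecutive in $\sigma_{2j-1}$, and we put the smaller of their labels in $F$. This gives (b). Let $t(h)$ be the label of $h$ in the last odd-indexed list that contains $h$. This gives (c).
\end{proof}

We extend $\varphi$ to the even integers $w\in[0,M]$. Set $\varphi(w)=\varphi(i)+1$, where $i$ is the largest member of $I$ below $w$, and set $\varphi(w)=-2$ if there is no such member. The extended map is nondecreasing, preserves parity, and satisfies $\varphi(s)\le s-2$ throughout its domain. Furthermore,
\begin{equation}\label{eq:phi}
\varphi(i-1)\le\varphi(i)-1\quad\text{and}\quad\varphi(i+1)=\varphi(i)+1\qquad\text{for } i\in I.
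\end{equation}

\subsection{A Ring of Cliques}\label{sec:ring}

The graph consists of cliques $L_0,\dots,L_{2d-1}$, called \emph{layers}. All other edges join cyclically consecutive layers. Every vertex $a$ has a number $\out(a)$, and every vertex outside $L_0$ also has a number $\inn(a)$. For $0\le j\le 2d-2$,
\begin{equation}\label{eq:rule}
a\in L_j\text{ is adjacent to } b\in L_{j+1}\quad\Longleftrightarrow\quad \out(a)\le\inn(b).
\end{equation}
The vertices outside $L_0$ are as follows.
\[
\begin{array}{l|l|c|c|c}
\text{vertex}&\text{range}&\text{layer}&\inn&\out\\\hline
v^j_s&1\le j\le 2d-1,\ \ s=0,\dots,M&L_j&s&s\\
A_i&i\in I&L_{d-1}&\varphi(i)&i+1\\
B_i&i\in I&L_{2d-2}&\varphi(i)&i+1\\
R_h&h\in V(H)&L_{d-1}&\varphi(t(h))-1&t(h)+1
\end{array}
\]
The vertices $v^1_s,\dots,v^{2d-1}_s$ form \emph{track $s$}, and we write $X_s=v^{2d-1}_s$. Since $d\ge 3$, the layers $L_{d-2}$, $L_d$ and $L_{2d-1}$ contain only track vertices. The vertices of $L_0$ are as follows.
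\[
\begin{array}{l|l|c|l|l}
\text{vertex}&\text{range}&\out&\text{adjacent to}&\text{not adjacent to}\\\hline
J_i&i\in I\cup\{0,2,\dots,M\}&\varphi(i)&X_{i-1},\,X_i&X_s\text{ for }s>i\\
C_i&i\in I&\varphi(i)+\frac14&X_{\varphi(i)-1},\,X_{\varphi(i)}&X_s\text{ for }s>\varphi(i)\\
E_i&i\in F&i+\frac34&X_i,\,X_{i+2}&\text{all other }X_s
\end{array}
\]
Here $X_{-1}$ is ignored. The remaining pairs between $L_0$ and $L_{2d-1}$ may or may not be adjacent, and the proofs do not depend on them.

Informally, choosing $X_i$ puts the owner of $i$ in the cover. The vertex $E_i$ checks an edge. The vertices $A_i,B_i,C_i$ pass the choice from $i$ to $\varphi(i)$, once around the ring. The vertex $R_h$ is a reward for leaving $h$ out of the cover.

A path is \emph{forward} if each step goes from a layer $L_j$ to $L_{j+1}$, with indices modulo $2d$. Vertices in $L_j$ and $L_{j+d}$ are called \emph{opposite}.

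\begin{remark}\label{rem:mono}
(a) A path with at most $d$ edges between opposite vertices is a forward path of length $d$ from one of them to the other.

(b) Every vertex outside $L_0$ has $0\le\inn\le\out$. Hence the numbers never decrease along a forward path, except in a step into $L_0$.

(c) Let $z\in L_0$ be adjacent to $X_s$, and let $i\le s$ be in the domain of $\varphi$. Then $\out(z)\ge\varphi(i)$.
\end{remark}

\begin{proof}
Only (c) needs an argument. If $z=J_{i'}$, then $i'\ge s\ge i$, and $\varphi$ is nondecreasing. Otherwise $\out(z)>s-2\ge i-2\ge\varphi(i)$.
\end{proof}

We call $v^d_0$ and all the vertices $A_i,B_i,C_i,E_i$ \emph{mandatory}.

\begin{lemma}\label{lem:sound}
If a $d$-club $S$ contains all mandatory vertices, then $\{h:R_h\notin S\}$ is a vertex cover of $H$.
\end{lemma}

\begin{proof}
We apply Remark~\ref{rem:mono} to opposite pairs in $S$.

\smallskip\noindent\textbf{Step 1 (If $i\in F$, then $X_i\in S$ or $X_{i+2}\in S$):} No forward path of length $d$ leads from $E_i$ to $v^d_0$, since $\out(E_i)>0$. So $S$ contains one from $v^d_0$ to $E_i$. Its vertex in $L_{2d-1}$ is $X_i$ or $X_{i+2}$.

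\smallskip\noindent\textbf{Step 2 (If $i\in I$ and $X_i\in S$, then $X_{\varphi(i)}\in S$):} Let $m=\varphi(i)$. Since $\out(A_i)>i$, the path between $X_i$ and $A_i$ must run forward from $X_i$. Its vertex in $L_0$ has $\out\ge m$, and $\inn(A_i)=m$. So its vertex in $L_{d-2}$ is $v^{d-2}_m$, which therefore belongs to $S$.

Next consider $v^{d-2}_m$ and $B_i$. A forward path from $B_i$ visits some $X_s$ with $s\ge i+1$, and then a vertex of $L_0$ with $\out\ge\varphi(i+1)>m$. It cannot reach $v^{d-2}_m$ in $d$ steps. So the path runs forward from $v^{d-2}_m$ to $B_i$. It passes through $L_d$, since $d<2d-2$. As $\inn(B_i)=m$, we get $v^d_m\in S$.

Finally, $\out(C_i)>m$, so the path between $v^d_m$ and $C_i$ runs forward from $v^d_m$. Its vertex $X_s$ has $s\ge m$ and is adjacent to $C_i$. Hence $s=m$.

\smallskip\noindent\textbf{Step 3 (If $X_{t(h)}\in S$, then $R_h\notin S$):} Let $i=t(h)$. There is no forward path of length $d$ from $R_h$ to $X_i$, since $\out(R_h)>i$. There is none from $X_i$ to $R_h$, since its vertex in $L_0$ would have $\out\ge\varphi(i)>\inn(R_h)$.

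\smallskip
By Lemma~\ref{lem:label}(b)--(c), these three steps show that every edge of $H$ has an end $h$ with $R_h\notin S$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $U$ is a vertex cover of $H$, then some $d$-club contains all mandatory vertices and all $R_h$ with $h\notin U$.
\end{lemma}

\begin{proof}
Call an integer $s\in[0,M]$ \emph{open} if it is even or its owner is in $U$. Let $S$ consist of the mandatory vertices, the vertices $R_h$ with $h\notin U$, the tracks with open index, and the vertices $J_i$ with open $i$. Every vertex of $S\cap L_0$ has a neighbor in $S\cap L_{2d-1}$. For $J_i$ it is $X_i$, for $C_i$ it is $X_{\varphi(i)-1}$, and for $E_i$ it exists because $U$ is a cover.

First let $a,b\in S$, where $b$ lies $\ell$ layers after $a$ and $0\le\ell\le d-1$. We claim that $S$ contains a path of length at most $\ell+1$ between them. This is clear for $\ell=0$. The vertices $J_0,v^1_0,\dots,v^{2d-1}_0$ form a cycle in $S$, and every vertex outside $L_0$ is adjacent to the cycle vertex in the preceding layer. So if $b\notin L_0$, we step from $a$ to the cycle, follow the cycle, and step to $b$. If $b\in L_0$, we reach a neighbor of $b$ in $S\cap L_{2d-1}$ in this way and take one more step.

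It remains to join each opposite pair by a forward path of length $d$. For even $w$, let \emph{route $w$} follow track $w$ to $X_w$, pass through $J_w$, and continue on the even track $\max\{\varphi(w),0\}$. This route lies in $S$. A vertex with $\out\le w$ in $L_1\cup\dots\cup L_{2d-2}$ can step onto it, and so can $X_{w-1}$ and $X_w$. After $J_w$, the route can be left for any vertex with $\inn\ge\varphi(w)$. For an index $s$, let $\bar s$ be the even member of $\{s,s+1\}$. Every opposite pair falls into one of four cases.

\smallskip\noindent\textbf{Case 1 ($v^j_s$ and $v^{j+d}_{u}$, where $1\le j\le d-1$):} If $s\le u$, follow track $s$ from $v^j_s$. Otherwise $\varphi(\bar u)\le\bar u\le s$, and we follow route $\bar u$ from $v^{j+d}_u$.

\smallskip\noindent\textbf{Case 2 ($X_s$ and $a$, where $a=A_i$, or $a=R_h$ and $i=t(h)$):} If $s>i$, follow track $i+1$ from $a$. If $s<i$, then $\bar s\le i-1$, so $\varphi(\bar s)\le\inn(a)$ by~\eqref{eq:phi}. We then follow route $\bar s$ from $X_s$. If $s=i$, then $i$ is open, so $a=A_i$. In this case $\varphi(i)$ is open too, and we go from $X_i$ through $J_i$ and track $\varphi(i)$.

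\smallskip\noindent\textbf{Case 3 ($v^{d-2}_s$ and $B_i$):} If $s\le\varphi(i)$, follow track $s$ to $B_i$. Otherwise $s\ge\varphi(i+1)$ by~\eqref{eq:phi}, and we follow route $i+1$ from $B_i$.

\smallskip\noindent\textbf{Case 4 ($v^d_s$ and $z\in L_0$):} If $s\ge\out(z)$, follow track $s$ from $z$. Otherwise it suffices to find an open $u\ge s$ with $X_u$ adjacent to $z$, and to follow track $u$ from $v^d_s$. For $z=J_i$, take $u=i$. For $z=C_i$, we have $s\le\varphi(i)$, and we take $u=\max\{s,\varphi(i)-1\}$. For $z=E_i$, we have $s\le i$, and we take an open $u\in\{i,i+2\}$.
\end{proof}

We now add weights by replacing vertices with pairwise adjacent copies that have the same other neighbors. Let $W$ be one more than the number of vertices constructed so far, let $\mu$ be the number of mandatory vertices, and let $\nu=|V(H)|$. Take $W$ copies of each $R_h$ and $(\nu+1)W$ copies of each mandatory vertex. A set of copies is a $d$-club exactly when the set of their originals is one. Put
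\[
k'=\mu(\nu+1)W+(\nu-k)W.
\]
By Lemma~\ref{lem:complete}, a vertex cover of size at most $k$ gives a $d$-club of size at least $k'$. Conversely, a set of size at least $k'$ contains a copy of every mandatory vertex, and copies of at least $\nu-k$ different vertices $R_h$. If this set is a $d$-club, Lemma~\ref{lem:sound} gives a vertex cover of size at most $k$.

\subsection{Representing the Ring with Unit Disks}

We place each layer near a corner of a polygon $p_0,\dots,p_{2d-1}$ with sides of length one. We require that nonconsecutive corners are more than one apart, that no three consecutive corners are collinear, and that the polygon turns in opposite directions at $p_{2d-1}$ and $p_0$.

For $d=3$, take the hexagon with corners $(0,0)$, $(\pm\sqrt{0.99},0.1)$, $(\pm0.8,-\eta)$ and $(0,-\eta-0.6)$, where $\eta=\sqrt{1-(\sqrt{0.99}-0.8)^2}-0.1\approx0.88$. Its only reflex corner is $p_0=(0,0)$.

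For $d\ge4$, take a regular $2d$-gon and reflect $p_0$ in the line through its two neighbors. The angles at these neighbors become $\pi-2\pi/d\ge\pi/2$, so $|p_0p_2|=|p_0p_{2d-2}|\ge\sqrt2$. The new $p_0$ lies between the center and the old $p_0$. Hence it is even farther from $p_3,\dots,p_{2d-3}$.

Let $e_j=p_{j+1}-p_j$ for $0\le j\le 2d-2$, and let $e=p_0-p_{2d-1}$. Because of the opposite turns, there is a unit vector $f$ perpendicular to $e$ such that both $\lambda_0=-\langle f,e_0\rangle$ and $\lambda_{2d-2}=-\langle f,e_{2d-2}\rangle$ are positive. Set $\lambda_j=1$ for all other $j$. Set $\tau_0=-1/2$, and $\tau_j=-1/8$ for $j\ge1$. Let $\delta=\delta_0/M^2$, where $\delta_0>0$ is a sufficiently small constant. All constants in this subsection depend only on $d$. A vertex $a\in L_j$ will be placed at $p_j+g(a)$.

\smallskip\noindent\textbf{The layers $L_{2d-1}$ and $L_0$:} Let $\kappa_s=4$ for even $s$, and $\kappa_s=0$ for odd $s$. For $z\in L_0$, let $c_z=\out(z)-1/2$. Let $\rho_z=(i-c_z)^2+5$ if $z=J_i$, let $\rho_z=4.8$ if $z=C_i$, and let $\rho_z=4$ if $z=E_i$. Define
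\[
g(X_s)=\delta s f-\tfrac12\delta^2\kappa_s e,\qquad g(z)=\delta c_z f-\tfrac12\delta^2\rho_z e .
\]
The squared distance between $X_s$ and $z$ is
\[
1+\delta^2\bigl(\gamma_z(s)-\rho_z\bigr)+O(\delta^4M^4),\qquad\text{where }\gamma_z(s)=(s-c_z)^2+\kappa_s .
\]
We check the required adjacencies.
\begin{enumerate}[-]
\item For $z=J_i$, we have $i-c_z\ge 5/2$. So $\gamma_z(s)\le\rho_z-1$ for $s\in\{i-1,i\}$, and $\gamma_z(s)\ge\rho_z+1$ for $s>i$.
\item For $z=C_i$, let $m=\varphi(i)$, so that $c_z=m-1/4$. Then $\gamma_z(m)=1/16$ and $\gamma_z(m-1)=73/16$, while $\gamma_z(s)\ge81/16$ for $s>m$.
\item For $z=E_i$, we have $c_z=i+1/4$. Then $\gamma_z(i)=1/16$ and $\gamma_z(i+2)=49/16$, while $\gamma_z(s)\ge73/16$ for all other $s$.
\end{enumerate}
In each case $\gamma_z(s)-\rho_z$ has the required sign and absolute value at least $1/5$. The error term is $O(\delta_0^2\delta^2)$, so it does not change the outcome.

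\smallskip\noindent\textbf{The other layers:} For $a\in L_j$ with $1\le j\le 2d-2$, define $g(a)$ by
\[
\langle g(a),e_{j-1}\rangle=-\delta\lambda_{j-1}\bigl(\inn(a)+\tau_{j-1}+\tfrac18\bigr),\qquad
\langle g(a),e_j\rangle=-\delta\lambda_j\bigl(\out(a)+\tau_j\bigr).
\]
This is possible because $e_{j-1}$ and $e_j$ are linearly independent. Up to an error of $O(\delta^2M^2)$, the first equation also holds on $L_{2d-1}$, and the second also holds on $L_0$. So for $0\le j\le2d-2$, the squared distance between $a\in L_j$ and $b\in L_{j+1}$ is
\[
1+2\delta\lambda_j\bigl(\out(a)-\inn(b)-\tfrac18\bigr)+O(\delta^2M^2).
\]
The difference $\out(a)-\inn(b)$ is a multiple of $1/4$, and the error term is $O(\delta_0\delta)$. This gives~\eqref{eq:rule}.

All displacements $g(a)$ have length $O(\delta_0)$. Hence the layers are cliques, and nonconsecutive layers are nonadjacent. Every required inequality holds with a margin of $\Omega(\delta^2)$, so we may round the coordinates to $O(\log M)$ bits. Copies of a vertex are placed at the same point. This completes the reduction.

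\begin{theorem}
For every fixed $d\ge3$, it is NP-complete to decide whether a unit disk graph has a $d$-club of at least a given size. This holds even if a geometric representation is given and the vertices are covered by $2d$ cliques.
\end{theorem}

\section{Approximating a Maximum $d$-Clique}\label{sec:apx}

In this section $d\ge1$ is part of the input. The geometric representation is used only in the analysis. We rely on the following result of Bonamy et al.~\cite{BBB21}. Fix constants $c$ and $\beta>0$, and consider the $n$-vertex graphs in which
\begin{enumerate}[(i)]
\item the complement has no two vertex-disjoint odd cycles without an edge between them,
\item the closed neighborhoods form a set system of VC-dimension at most $c$, and
\item there is a clique of size at least $\beta n$.
\end{enumerate}
On these graphs, a maximum clique can be approximated within $1-\varepsilon$ in randomized time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$, and in deterministic time $n^{\tilde O(1/\varepsilon^3)}$.

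We draw each path of $G$ as the polygonal curve through its points.

\begin{lemma}\label{lem:cross}
Suppose that a path from $a$ to $b$ and a path from $a'$ to $b'$ each have at most $d$ edges, and that their drawings meet. Then some vertex of the first is equal or adjacent to some vertex of the second. Moreover, $\dist(a,a')\le d$ or $\dist(b,b')\le d$.
\end{lemma}

\begin{proof}
By repeating vertices, write the paths as $a=u_0,\dots,u_d=b$ and $a'=w_0,\dots,w_d=b'$. Let the segments $u_su_{s+1}$ and $w_tw_{t+1}$ share a point. By the triangle inequality, the endpoint nearest to this point is within distance one of all four endpoints. This proves the first claim, and shows that the four endpoints are pairwise at most two hops apart.

If $s+t\le d-2$, then $\dist(a,a')\le s+2+t\le d$. If $s+t\ge d$, then $\dist(b,b')\le(d-s-1)+2+(d-t-1)\le d$. Finally, let $s+t=d-1$. Since $|u_sw_t|+|u_{s+1}w_{t+1}|\le2$, one of these two pairs is at most one hop apart, and the corresponding bound again gives $d$.
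\end{proof}

The proof of (i) below is van Kampen's parity argument for $K_{3,3}$~\cite{vK33}, applied to two odd cycles. The bound on the VC-dimension is known~\cite{ACM21}, and we include its short proof.

\begin{lemma}\label{lem:odd}
The graph $G^d$ satisfies (i), and it satisfies (ii) with $c=4$.
\end{lemma}

\begin{proof}
Suppose that odd cycles $C$ and $C'$ in the complement violate (i). Draw the complete bipartite graph between their vertex sets, using a shortest path of $G$ for each edge. Call edges $ab$ and $a'b'$ \emph{paired} if $aa'$ is an edge of $C$ and $bb'$ is an edge of $C'$. By Lemma~\ref{lem:cross}, paired edges are disjoint. They remain so after a small perturbation into general position.

However, the total number of crossings between paired edges has the same parity in all drawings in general position. Indeed, after a homeomorphism of the plane, two drawings have the same vertex positions, and we can reroute the edges one at a time. The edges paired with a given edge form a $4$-cycle, and two closed curves cross an even number of times. So rerouting preserves the parity. Now place the vertices of $C$ and $C'$ on two parallel lines and draw straight edges. For each edge $aa'$ of $C$ and each edge $bb'$ of $C'$, exactly one of the pairs $\{ab,a'b'\}$ and $\{ab',a'b\}$ crosses. The total is $|C||C'|$, which is odd. This contradiction proves (i).

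Suppose next that five vertices $s_1,\dots,s_5$ are shattered. For each pair $\{i,j\}$, choose a vertex $w_{ij}$ within $d$ hops of $s_i$ and $s_j$, but of none of the other three. Join it to $s_i$ and $s_j$ by shortest paths. For disjoint pairs $\{i,j\}$ and $\{k,l\}$, Lemma~\ref{lem:cross} shows that the path from $w_{ij}$ to $s_i$ cannot meet the path from $s_k$ to $w_{kl}$. We obtain a drawing of $K_5$ in which edges without a common end are disjoint, which is impossible.
\end{proof}

To obtain (iii), we use the sampling technique of Clarkson and Shor~\cite{CS89}. We also use the fact, exploited in~\cite{dclique26}, that the vertices within $r$ hops of a clique form a $(2r+1)$-clique. Let $\omega$ be the size of a maximum $d$-clique.

\begin{lemma}\label{lem:sparse}
Every vertex set $U$ spans at most $432\,\omega|U|$ edges of $G^d$.
\end{lemma}

\begin{proof}
Let $h=\lceil d/2\rceil$. For each edge $uv$ of $G^d[U]$, fix a shortest path in $G$ and a vertex $o_{uv}$ on it that is within $h$ hops of both ends. Let $Z_{uv}$ be the set of vertices within $h+1$ hops of $o_{uv}$.

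The vertices within two hops of $o_{uv}$ lie in a square of side four. Dividing it into squares of side $2/3$ covers them by $36$ cliques. Every vertex of $Z_{uv}$ is within $h-1$ hops of one of these cliques, and $2h-1\le d$. Hence $|Z_{uv}|\le36\omega$.

Suppose that the paths for $uv$ and $u'v'$ meet. By Lemma~\ref{lem:cross}, they contain vertices $z$ and $z'$, respectively, with $\dist(z,z')\le1$. By symmetry, assume that $z$ lies between $u$ and $o_{uv}$, that $z'$ lies between $u'$ and $o_{u'v'}$, and that $\dist(u',z')\le\dist(u,z)$. Then
\[
\dist(u',o_{uv})\le\dist(u,z)+1+\dist(z,o_{uv})\le h+1,
\]
so $u'\in Z_{uv}$.

Sample each vertex of $U$ independently with probability $\xi=1/(72\omega)$. Keep an edge $uv$ if $u$ and $v$ are sampled and no other vertex of $Z_{uv}$ is sampled. Each edge is kept with probability at least $\xi^2/2$. By the previous paragraph, kept edges without a common end have disjoint paths, so the kept edges form a planar graph. Their expected number is therefore at most $3\xi|U|$. It follows that $U$ spans at most $6|U|/\xi$ edges.
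\end{proof}

Order the vertices by repeatedly deleting a vertex of minimum degree from $G^d$. By Lemma~\ref{lem:sparse}, each vertex and its later neighbors form a set of size at most $865\omega$. For the first vertex of a maximum $d$-clique, this set contains the whole $d$-clique. The subgraph of $G^d$ that it induces satisfies (iii) with $\beta=1/865$, and it inherits (i) and (ii) from Lemma~\ref{lem:odd}. We run the algorithm of~\cite{BBB21} within its time bound on each of the $n$ sets, and return the largest clique of $G^d$ found.

\begin{theorem}
Given a unit disk graph by its adjacency lists, an integer $d\ge1$ and $0<\varepsilon<1$, a $d$-clique of size at least $1-\varepsilon$ times the maximum can be computed in randomized time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$, and in deterministic time $n^{\tilde O(1/\varepsilon^3)}$.
\end{theorem}

\section{Conclusion and Directions for Future Work}

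We showed that a maximum $2$-clique of a unit disk graph can be found in polynomial time. It would be interesting to reduce the number of discrete lenses from quadratic to linear, as was done for ordinary lenses in~\cite{EKM23}, and to dispense with the geometric representation.

We proved that the maximum $d$-club problem is NP-hard for every fixed $d\ge3$. Our reduction does not cover $d=2$, where the vertices $B_i$ and $C_i$ would lie in opposite layers and the polygon could not have a reflex corner. That case remains open, as does the existence of a PTAS for $d$-clubs.

For $d$-cliques with $d\ge3$ we obtained approximation schemes, but we do not know whether an exact polynomial-time algorithm exists.

\end{document}
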